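\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\cH{\mathcal{H}}
\def\cD{\mathcal{D}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\si{\sigma}
\def\Id{\mathbf 1}

\numberwithin{equation}{section}

\begin{document}

\title[Time splitting for NLS with potential: a short proof]{A short
proof of the time splitting error estimates for nonlinear
Schr\"odinger equations with a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carles has obtained low regularity error estimates for a spectrally
localized Lie-Trotter discretization of the nonlinear Schr\"odinger
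equation with an at most quadratic potential. We derive them from the
usual Strichartz estimates, Sobolev embedding, and the spectral theorem
in $L^2$. The proof uses no pseudodifferential calculus, never
differentiates the error equation, and treats both levels of regularity
at once. For finite energy solutions, it covers every
energy-subcritical power in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

The equation to be discretized is
\begin{equation}\label{eq:NLS}
  i\partial_t u = Hu + W u+\eps|u|^{2\si}u,\qquad u_{\mid t=0}=u_0,
  \qquad H=-\Delta+V,
\end{equation}
posed on $\R^d$, $d\ge1$. Here $\eps=\pm1$, and the power is always
energy-subcritical: $\si>0$ and $(d-2)\si<2$.

\begin{assumption}\label{hyp}
The potentials $V$ and $W$ are real. The first one is smooth, $V\ge1$,
and its derivatives of order at least two are bounded. The second one
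belongs to $W^{1,\infty}(\R^d)$.
\end{assumption}

Regularity is measured in the spaces $\cH^1\subset H^1(\R^d)$ and
$\cH^2\subset H^2(\R^d)$ defined by the finiteness of the norms
\[
  \|\phi\|_{\cH^1}^2=\|\nabla\phi\|_{L^2}^2+\|\sqrt V\phi\|_{L^2}^2,
  \qquad
  \|\phi\|_{\cH^2}^2=\|\Delta\phi\|_{L^2}^2+\|V\phi\|_{L^2}^2.
\]
The operator $H\ge1$ is self-adjoint on $L^2$, with form domain $\cH^1$.

\subsection{Time discretization}

Splitting methods alternate the two flows
\[
  S(t)=e^{-itH},\qquad N(t)\phi=e^{-it(W+\eps|\phi|^{2\si})}\phi .
\]
Fix $\chi\in C_c^\infty(\R;[0,1])$, supported in $[-2,2]$, with $\chi=1$
on $[-1,1]$. For a time step $\tau>0$, the scheme of Carles
\cite{Carles} is
\begin{equation}\label{eq:scheme}
  u^0=\Pi u_0,\qquad u^{n+1}=AN(\tau)u^n,\qquad\text{where }
  \Pi=\chi^2(\tau H),\quad A=S(\tau)\Pi .
\end{equation}

For regular solutions and without cutoff, the error analysis goes back
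to \cite{BBD,Lubich}, and to \cite{Gauckler} for the harmonic potential.
When $V=W=0$, Ignat \cite{Ignat} introduced a frequency cutoff to obtain
discrete Strichartz estimates, and Choi and Koh \cite{ChoiKoh} used it
to treat $H^1$ data; see also \cite{ORS}. The extension to unbounded
potentials in \cite{Carles} rests on an $L^p$ theory for $\Pi$ and for
the powers of $H$, built on the Weyl-H\"ormander and Helffer-Robert
calculi. It also involves a second error analysis at the level of
$\cH^1$, and a stability proof which separates the cases $\si<2/d$ and
$\si\ge 2/d$ and approximates $\cH^1$ data by $\cH^2$ data. The proof
given here needs none of these steps.

\subsection{Main results}

In both statements, Assumption~\ref{hyp} holds,
$0<\si<2/(d-2)_+$, and $u^n$ is given by \eqref{eq:scheme}.

\begin{theorem}\label{theo:1}
If $u\in C([0,T];\cH^1)$ solves \eqref{eq:NLS}, there are $\tau_0,C>0$
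such that
\[
  \|u^n-u(n\tau)\|_{L^2}\le C\tau^{1/2}
\]
whenever $0<\tau\le\tau_0$ and $0\le n\tau\le T$.
\end{theorem}

\begin{theorem}\label{theo:2}
If $d\le6$ and $u\in C([0,T];\cH^2)$ solves \eqref{eq:NLS}, there are
$\tau_0,C>0$ such that
\[
  \|u^n-u(n\tau)\|_{L^2}\le C\tau,\qquad
  \|u^n-u(n\tau)\|_{\cH^1}\le C\tau^{1/2}
\]
whenever $0<\tau\le\tau_0$ and $0\le n\tau\le T$.
\end{theorem}

\begin{remark}[Range of validity]
These statements contain the two main results of \cite{Carles}
(Theorems~1.4 and 1.5 there). That paper assumes in addition
$W\in W^{2,\infty}$. It also assumes $\si<2/d$ or $\si\ge1/2$ in the
first theorem, and $\si\ge1/2$, which forces $d\le5$, in the second.
\end{remark}

\begin{remark}[Powers of the cutoff]
In general $\Pi$ is not a projector, so iterating \eqref{eq:scheme}
produces $A^k=S(k\tau)\Pi^k$, and not the operator $S(k\tau)\Pi$ which
appears in the discrete Duhamel formula of \cite[Section~5.2]{Carles}.
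We prove the discrete Strichartz estimates for $A^k$ itself.
\end{remark}

\subsection{Outline of the proof}

We work with one space-time norm, that of $L^2_t(L^2\cap L^{2\si+2})$,
and its dual. After the elementary facts of Section~\ref{sec:tools}, we
deduce in Section~\ref{sec:strichartz} the discrete Strichartz estimates
from the continuous homogeneous one. We sample a function through its
time derivative, a classical device used for splitting schemes in
\cite{Wu}, and we bisect the time interval in the manner of
\cite{ChristKiselev}.

In Section~\ref{sec:exact}, the regularity of $u$ is obtained by
comparing $u$ with its translates. Trading space derivatives for time
regularity is an idea of Kato \cite{Kato}. Since a smooth function of
$\tau H$ is an average of the group $S$, time regularity also replaces
all $L^p$ bounds on spectral cutoffs.

In Section~\ref{sec:cv}, we compare $u^n$ with a truncation of
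$u(n\tau)$, corrected so that no space derivative falls on the
nonlinearity in the consistency error. The corrector encodes a summation
by parts, used for the same purpose on the torus by Bao, Ma and Wang
\cite{BMW}, following \cite{BCF}. In Section~\ref{sec:stab}, stability
and the $\cH^1$ estimate follow from inverse inequalities, as is
customary for fully discrete schemes (see again \cite{BMW}).

\subsection{Notations}

We set $\beta=1$ for Theorem~\ref{theo:1} and $\beta=2$ for
Theorem~\ref{theo:2}. Implicit constants depend only on
$d,\si,V,W,\chi,T$ and $\sup_{[0,T]}\|u(t)\|_{\cH^\beta}$. We assume
$\tau\le\min(1,T)$, and write
\[
  t_n=n\tau,\qquad n_*=\lfloor T/\tau\rfloor,\qquad T_*=n_*\tau,\qquad
  L^p_tX=L^p(0,t;X).
\]
A sequence $(g^k)$ is identified with the step function $g$ equal to
$g^k$ on $[t_k,t_{k+1})$, so that
$\|g\|_{L^2_{t_n}X}^2=\tau\sum_{0\le k<n}\|g^k\|_X^2$. The letter $u$
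alone always denotes the exact solution. Finally,
\[
  r=2\si+2,\qquad \frac2q=d\Big(\frac12-\frac1r\Big),\qquad
  \gamma=\frac12-\frac1q,\qquad Y=L^2\cap L^r,\qquad Y'=L^2+L^{r'} .
\]
Subcriticality means exactly that $\gamma>0$. By Sobolev embedding and
duality, $\cH^1\hookrightarrow Y$ and $Y'\hookrightarrow\cH^{-1}$, where
$\cH^{-1}$ is the dual of $\cH^1$. We also set $\cH^0=L^2$.

\section{Technical tools}\label{sec:tools}

\subsection{Functional calculus}

We have $\|\phi\|_{\cH^a}=\|H^{a/2}\phi\|_{L^2}$ for $a\in\{-1,0,1\}$,
and $\|H\phi\|_{L^2}\lesssim\|\phi\|_{\cH^2}$ by the triangle
inequality. We call \emph{filter} an operator $M=m(\tau H)$, where $m$
is a bounded Borel function on $(0,\infty)$ which vanishes on
$(2,\infty)$, and we denote by $\|M\|$ its norm on $L^2$. The operators
$\Pi$, $A$, and
\[
  P=\Id_{(0,2]}(\tau H),\qquad Q=\chi(2\tau H)
\]
are filters of norm at most one. Note that $\Pi Q=Q$, so $AQ=S(\tau)Q$.
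The spectral theorem gives, for any filter $M$ and $a\le b$ in
$\{-1,0,1\}$,
\begin{equation}\label{eq:bern}
  \|M\phi\|_{\cH^b}\lesssim\|M\|\,\tau^{(a-b)/2}\|\phi\|_{\cH^a},
\end{equation}
and, for $a\in\{0,1\}$,
\begin{equation}\label{eq:approx}
  \|\phi-\Pi\phi\|_{\cH^a}+\|\phi-Q\phi\|_{\cH^a}
  \lesssim\tau^{(\beta-a)/2}\|\phi\|_{\cH^\beta}.
\end{equation}

\subsection{Sampling}

For $g\in C^1([0,t_n];Y)$, let $[g]$ be the sequence $(g(t_k))_k$. On
$[t_k,t_{k+1})$, we have
$\|g(t)-g(t_k)\|_Y^2\le\tau\int_{t_k}^{t_{k+1}}\|\partial_tg\|_Y^2$,
hence
\begin{equation}\label{eq:sample}
  \|g-[g]\|_{L^2_{t_n}Y}\le\tau\|\partial_tg\|_{L^2_{t_n}Y}.
\end{equation}

\subsection{The nonlinearity}

Define $F$ and $F_\tau$ by
\[
  F(\phi)=(W+\eps|\phi|^{2\si})\phi,\qquad
  N(\tau)\phi=\phi-i\tau F_\tau(\phi).
\]
The next lemma relies on standard pointwise bounds (compare
\cite{Ignat,ChoiKoh}).

\begin{lemma}
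For $G\in\{F,F_\tau\}$ and $\phi,\psi\in Y$,
\begin{align}
  \|G(\phi)-G(\psi)\|_{Y'}&\lesssim
  (1+\|\phi\|_Y+\|\psi\|_Y)^{2\si}\|\phi-\psi\|_Y,\label{eq:lip}\\
  \|F_\tau(\phi)-F(\phi)\|_{Y'}&\lesssim\tau^{\beta/2}
  \Big(\|\phi\|_{L^2}+\|\phi\|_{L^r}^{2\si}
  \big\||\phi|^{\beta\si+1}\big\|_{L^r}\Big).\label{eq:taylor}
\end{align}
\end{lemma}

\begin{proof}
Write $G(\phi)=\omega(W+\eps|\phi|^{2\si})\,\phi$, where the function
$\omega(s)=s$ or $\omega(s)=i(e^{-i\tau s}-1)/\tau$ is $1$-Lipschitz and
vanishes at $0$. At a point where, say, $|\psi|\le|\phi|$,
\begin{align*}
  |G(\phi)-G(\psi)|&\le(|W|+|\phi|^{2\si})|\phi-\psi|
  +|\psi|\int_{|\psi|}^{|\phi|}2\si s^{2\si-1}ds\\
  &\le\big(|W|+(2\si+1)|\phi|^{2\si}\big)|\phi-\psi|.
\end{align*}
Next, $|e^{-is}-1+is|\le\min(2|s|,s^2)\le2|s|^{1+\beta/2}$ yields
\[
  |F_\tau(\phi)-F(\phi)|\lesssim\tau^{\beta/2}
  \big(|\phi|+|\phi|^{2\si}|\phi|^{\beta\si+1}\big).
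\]
If $|g|\le g_1+g_2$ with $g_1,g_2\ge0$, then
$\|g\|_{Y'}\le\|g_1\|_{L^2}+\|g_2\|_{L^{r'}}$. We conclude by H\"older's
inequality, since $1/r'=2\si/r+1/r$.
\end{proof}

\section{Strichartz estimates}\label{sec:strichartz}

\subsection{Continuous time}

Let $Dg(t)=\int_0^tS(t-s)g(s)ds$. The only dispersive result that we
quote is the following. It comes from Fujiwara's short time bound
$\|S(t)\|_{L^1\to L^\infty}\lesssim|t|^{-d/2}$ \cite{Fujiwara} and from
\cite{KeelTao}; see \cite[Section~9.2]{Cazenave}.

\begin{proposition}[Strichartz estimates]
The map $\phi\mapsto S(\cdot)\phi$ is bounded from $L^2$ to
$L^q(-T,T;L^r)$. The map $D$ is bounded from
$L^1_TL^2+L^{q'}_TL^{r'}$ to $L^\infty_TL^2\cap L^q_TL^r$.
\end{proposition}

By H\"older's inequality in time, for any interval $I\subset[-T,T]$,
\begin{equation}\label{eq:hom}
  \|S(\cdot)\phi\|_{L^2(I;Y)}\lesssim|I|^\gamma\|\phi\|_{L^2}.
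\end{equation}
Similarly, since $L^2(I;Y')=L^2(I;L^2)+L^2(I;L^{r'})$, for any interval
$I\subset[0,T]$,
\begin{equation}\label{eq:inhom}
  \|D(\Id_Ig)\|_{L^2(I;Y)}\lesssim|I|^{2\gamma}\|g\|_{L^2(I;Y')}.
\end{equation}

\subsection{Discrete time}

For a filter $M$ and a sequence $g$ in $Y'$, set
\[
  (D_Mg)^n=\tau\sum_{0\le k<n}A^{n-1-k}Mg^k .
\]

\begin{proposition}\label{prop:discrete}
For $0\le n\le n_*$,
\begin{align}
  \|(A^kP\phi)_k\|_{L^2_{t_n}Y}&\lesssim t_n^\gamma\|\phi\|_{L^2},
  \label{eq:d1}\\
  \|(D_Mg)^n\|_{L^2}&\lesssim\|M\|\,t_n^\gamma\|g\|_{L^2_{t_n}Y'},
  \label{eq:d2}\\
  \|D_Mg\|_{L^2_{t_n}Y}&\lesssim\|M\|\,t_n^{2\gamma}\|g\|_{L^2_{t_n}Y'}.
  \label{eq:d3}
\end{align}
\end{proposition}

\begin{proof}
Apply \eqref{eq:sample} to $S(t)P\phi$. Since $\|\tau HP\|\le2$,
\eqref{eq:hom} gives
\[
  \|(S(t_k)P\phi)_k\|_{L^2_{t_j}Y}\lesssim t_j^\gamma\|\phi\|_{L^2},
  \qquad j\le n_* .
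\]
To insert the powers of $\Pi$, write, for $0\le k<n$,
\[
  \Pi^k=\Pi^n+\sum_{j=1}^n\Id_{k<j}\,\Pi^{j-1}(1-\Pi).
\]
As $jp^{j-1}(1-p)\le1-p^j\le1$ for $p\in[0,1]$, we have
$\|\Pi^{j-1}(1-\Pi)\|\le1/j$. Thus
\[
  \|(A^kP\phi)_k\|_{L^2_{t_n}Y}\lesssim
  \Big(t_n^\gamma+\sum_{j=1}^n\frac{t_j^\gamma}{j}\Big)\|\phi\|_{L^2}
  \le\Big(1+\frac1\gamma\Big)t_n^\gamma\|\phi\|_{L^2},
\]
which is \eqref{eq:d1}. The same proof applies to $A^*=S(-\tau)\Pi$, and
\eqref{eq:d2} follows from the identity
$\langle(D_Mg)^n,\phi\rangle
=\tau\sum_{k<n}\langle g^k,(A^*)^{n-1-k}PM^*\phi\rangle$.

Let $\kappa_n$ be the norm of $D_M:L^2_{t_n}Y'\to L^2_{t_n}Y$. It is
nondecreasing in $n$, and $\kappa_1=0$. With $\tilde g^k=g^{n+k}$, we
have
\[
  (D_Mg)^{n+k}=(D_M\tilde g)^k+A^kP(D_Mg)^n,\qquad k\ge0 .
\]
For $n\le n_*$, \eqref{eq:d1} and \eqref{eq:d2} therefore give
\[
  \|D_Mg\|_{L^2_{t_{2n}}Y}\le\kappa_n
  \Big(\|g\|^2_{L^2_{t_n}Y'}+\|\tilde g\|^2_{L^2_{t_n}Y'}\Big)^{1/2}
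  +C\|M\|\,t_n^{2\gamma}\|g\|_{L^2_{t_n}Y'},
\]
so $\kappa_{2n}\le\kappa_n+C\|M\|t_n^{2\gamma}$. Iterating along the
powers of two, we obtain
$\kappa_n\le C\|M\|\sum_{1\le2^j<n}(2^j\tau)^{2\gamma}
\lesssim\|M\|t_n^{2\gamma}$.
\end{proof}

\subsection{An absorption lemma}

\begin{lemma}\label{lem:absorb}
For every $L>0$, there are $C_L,\eta_L>0$ with the following property.
Let $\cD=D$ and $T'\le T$, or let $\cD=D_A$, $T'=t_n\le T$ and
$\tau\le\eta_L$. If $w\in L^2_{T'}Y$ satisfies
\[
  w=z+\cD g,\qquad\|g(t)\|_{Y'}\le L\|w(t)\|_Y\quad\text{on }[0,T'),
\]
then $\|w\|_{L^2_{T'}Y}\le C_L\|z\|_{L^2_{T'}Y}$.
\end{lemma}

\begin{proof}
Cut $[0,T')$ into at most $1+2T/\eta_L$ consecutive intervals
$I_j=[s_j,s_{j+1})$ of length at most $\eta_L$, whose endpoints are
multiples of $\tau$ in the discrete case. On $I_j$, we have
$\cD g=\cD(\Id_{[0,s_j)}g)+\cD(\Id_{I_j}g)$. By \eqref{eq:inhom}, or by
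\eqref{eq:d3} and a shift of indices,
\[
  \|w\|_{L^2(I_j;Y)}\le\|z\|_{L^2_{T'}Y}+CL\|w\|_{L^2_{s_j}Y}
  +CL\eta_L^{2\gamma}\|w\|_{L^2(I_j;Y)} .
\]
Choose $\eta_L$ such that $CL\eta_L^{2\gamma}=1/2$, absorb the last
term, and argue by induction on $j$.
\end{proof}

\section{Regularity of the exact solution}\label{sec:exact}

Set $f=F(u)$. By \eqref{eq:lip}, $f\in C([0,T];Y')$. Hence
$u\in C^1([0,T];\cH^{-1})$, and for $t,t+h\in[0,T]$,
\begin{equation}\label{eq:duhamel}
  u(t+h)=S(h)u(t)-i\int_0^hS(h-s)f(t+s)ds .
\end{equation}

\subsection{Regularity in space}

\begin{lemma}\label{lem:space}
We have
\[
  \|f\|_{L^\infty_T\cH^{\beta-2}}+\|f\|_{L^2_T\cH^{\beta-1}}
  +\big\||u|^{\beta\si+1}\big\|_{L^2_TL^r}\lesssim1 .
\]
\end{lemma}

\begin{proof}
The term $Wu$ is bounded in $L^\infty_T\cH^1$, so in $f$ only
$|u|^{2\si}u$ matters.

\smallskip\noindent
$\bullet$ \emph{Case $\beta=2$.} The space $H^2(\R^d)$ embeds into
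$W^{1,r}$, $L^{4\si+4}$ and $L^{8\si+2}$. Indeed, the last two exponents
are less than $10$ if $d=5$, and less than $6$ if $d=6$. By H\"older's
inequality,
\[
  \|\nabla(|u|^{2\si}u)\|_{L^2}\lesssim
  \|u\|_{L^{4\si+4}}^{2\si}\|\nabla u\|_{L^r},\qquad
  \int V|u|^{4\si+2}\le\|Vu\|_{L^2}\|u\|_{L^{8\si+2}}^{4\si+1}.
\]
So $|u|^{2\si}u$ is bounded in $L^\infty_T\cH^1$, which implies the
three estimates.

\smallskip\noindent
$\bullet$ \emph{Case $\beta=1$.} The first estimate follows from
\eqref{eq:lip}. For the other two, we first show that
$\|\nabla u\|_{L^2_TL^r}\lesssim1$. Let $K>0$ bound the Hessian of $V$.
Taking $y=-\nabla V(x)/K$ in
\[
  0\le V(x+y)\le V(x)+y\cdot\nabla V(x)+K|y|^2/2
\]
gives the classical inequality $|\nabla V|^2\le2KV$, also used in
\cite{Carles}. Write $\phi_y=\phi(\cdot+y)$, with $|y|\le1$. Taylor's
formula and $V\ge1$ yield
\[
  |V_y-V|+|W_y-W|\lesssim|y|\sqrt{V_y}.
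\]
Therefore $u_y\in C([0,T];\cH^1)$, and
\[
  i\partial_tu_y=Hu_y+F(u_y)+R,\qquad R=(V_y-V+W_y-W)u_y,\qquad
  \|R\|_{L^\infty_TL^2}\lesssim|y| .
\]
The difference $w=u_y-u$ satisfies $\|w(0)\|_{L^2}\lesssim|y|$ and
\[
  w=\big(S(\cdot)w(0)-iDR\big)-iD\big(F(u_y)-F(u)\big).
\]
By \eqref{eq:lip}, \eqref{eq:hom}, \eqref{eq:inhom} and
Lemma~\ref{lem:absorb}, $\|u_y-u\|_{L^2_TL^r}\lesssim|y|$. The
difference quotients of $u$ are thus bounded in the reflexive space
$L^2_TL^r$, and so is $\nabla u$.

Since $1/2=\si/r+1/r$, Sobolev embedding and H\"older's inequality give
\begin{gather*}
  \big\||u|^{\si+1}\big\|_{L^r}\lesssim
  \big\||u|^{\si+1}\big\|_{H^1(\R^d)}
  \lesssim\|u\|_{L^r}^\si\|u\|_{W^{1,r}},\\
  \big\||u|^{2\si+1}\big\|_{L^2}\le
  \|u\|_{L^r}^\si\big\||u|^{\si+1}\big\|_{L^r}.
\end{gather*}
Both quantities are therefore bounded in $L^2(0,T)$.
\end{proof}

\subsection{Regularity in time}

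\begin{lemma}\label{lem:time}
For $0\le h\le T$,
\[
  \|u(\cdot+h)-u\|_{L^2_{T-h}Y}+\|f(\cdot+h)-f\|_{L^2_{T-h}Y'}
  \lesssim h^{\beta/2}.
\]
\end{lemma}

\begin{proof}
Let $w=u(\cdot+h)-u$. By \eqref{eq:NLS} and Lemma~\ref{lem:space},
$\partial_tu$ is bounded in $\cH^{\beta-2}$, so
$\|w(0)\|_{\cH^{\beta-2}}\lesssim h$. This gives
$\|w(0)\|_{L^2}\lesssim h^{\beta/2}$, where for $\beta=1$ we use
$\|\phi\|_{L^2}^2\le\|\phi\|_{\cH^1}\|\phi\|_{\cH^{-1}}$. Since
$w=S(\cdot)w(0)-iD(f(\cdot+h)-f)$, the result follows from
\eqref{eq:lip}, \eqref{eq:hom} and Lemma~\ref{lem:absorb}.
\end{proof}

The next lemma is our substitute for $L^p$ estimates on spectral
cutoffs.

\begin{lemma}\label{lem:cutoff}
For $m\in C_c^\infty(\R)$, we have
$\|m(\tau H)u-m(0)u\|_{L^2_TY}\le C(m)\tau^{\beta/2}$.
\end{lemma}

\begin{proof}
By Fourier inversion,
$m(\tau H)-m(0)=\int_\R\mu(s)(S(\tau s)-1)ds$ for some Schwartz function
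$\mu$. By Minkowski's inequality, it suffices to prove
\begin{equation}\label{eq:group}
  \|(S(h)-1)u\|_{L^2_TY}\lesssim|h|^{\beta/2},\qquad h\in\R .
\end{equation}
Let $J=\{t\in[0,T]:t+h\in[0,T]\}$. The set $[0,T]\setminus J$ has
measure at most $|h|$. Its contribution is $O(|h|^{\beta/2})$, because
$|e^{-is}-1|\le2|s|^{(\beta-1)/2}$ implies
$\|(S(h)-1)u(t)\|_{\cH^1}\lesssim|h|^{(\beta-1)/2}$.

If $J$ is not empty, then $|h|\le T$, and we use \eqref{eq:duhamel} on
$J$. The term $u(t+h)-u(t)$ is controlled by Lemma~\ref{lem:time}. For
the integral term, the Cauchy-Schwarz inequality and Fubini's theorem
give
\[
  \int_J\Big\|\int_0^hS(h-s)f(t+s)ds\Big\|_Y^2dt
  \le|h|\int_0^T\!\!\int_{-|h|}^{|h|}\|S(s)f(t)\|_Y^2\,ds\,dt .
\]
The inner integral is $\lesssim|h|^{\beta-1}\|f(t)\|^2_{\cH^{\beta-1}}$,
by \eqref{eq:hom} if $\beta=1$, and because $S(s)$ is unitary on
$\cH^1\hookrightarrow Y$ if $\beta=2$. Lemma~\ref{lem:space} then yields
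\eqref{eq:group}.
\end{proof}

\section{Stability implies convergence}\label{sec:cv}

\subsection{A comparison sequence}

Let $\bar f^n=\tau^{-1}\int_{t_n}^{t_{n+1}}f(t)dt$ for $n<n_*$, and
$\bar f^{n_*}=\bar f^{n_*-1}$. Set $\delta^n=\bar f^{n+1}-\bar f^n$. By
Jensen's inequality,
\begin{align*}
  \|f-\bar f\|^2_{L^2_{T_*}Y'}&\le\frac2\tau\int_0^\tau
  \|f(\cdot+h)-f\|^2_{L^2_{T-h}Y'}dh,\\
  \|\delta\|_{L^2_{T_*}Y'}&\le\|f(\cdot+\tau)-f\|_{L^2_{T-\tau}Y'},
\end{align*}
so Lemma~\ref{lem:time} gives
\begin{equation}\label{eq:fbar}
  \|f-\bar f\|_{L^2_{T_*}Y'}+\|\delta\|_{L^2_{T_*}Y'}
  \lesssim\tau^{\beta/2}.
\end{equation}

For $\theta\in[0,1]$, consider the filter $M_\theta=S((1-\theta)\tau)Q$.
Since $S(\tau)Q=AQ$, \eqref{eq:duhamel} implies
\begin{equation}\label{eq:Qu}
  Qu(t_{n+1})=AQu(t_n)-i\tau\int_0^1M_\theta f(t_n+\theta\tau)d\theta .
\end{equation}
In the scheme, the nonlinearity is multiplied by $A$ instead of
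$M_\theta$. To compensate for this, let $B=b(\tau H)$, where
\[
  b(s)=i\,\frac{\chi(2s)\int_0^1e^{-i\theta s}d\theta-\chi^2(s)e^{-is}}
  {1-\chi^2(s)e^{-is}},\qquad s>0 .
\]
The numerator is $O(s)$, and vanishes for $s\ge2$. For $0<s\le2$, the
modulus of the denominator is $|e^{is}-\chi^2(s)|\ge\sin s\ge s/3$. So
$B$ is a filter, $\|B\|\lesssim1$, and
\begin{equation}\label{eq:B}
  (1-A)B=i\int_0^1M_\theta\,d\theta-iA .
\end{equation}
We shall compare $u^n$ with
\[
  v^n=Qu(t_n)+\tau B\bar f^n,\qquad0\le n\le n_* .
\]

\begin{lemma}
For $0\le n\le n_*$ and $a\in\{0,1\}$,
\begin{equation}\label{eq:v1}
  \|v^n-u(t_n)\|_{\cH^a}\lesssim\tau^{(\beta-a)/2}.
\end{equation}
In particular, $\|v^n\|_Y\lesssim1$. Moreover,
\begin{equation}\label{eq:v2}
  \|v-u\|_{L^2_{T_*}Y}\lesssim\tau^{\beta/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:bern}, $\|\tau B\bar f^n\|_{\cH^a}\lesssim
\tau^{(\beta-a)/2}\|f\|_{L^\infty_T\cH^{\beta-2}}$, so \eqref{eq:v1}
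follows from \eqref{eq:approx} and Lemma~\ref{lem:space}. Next,
$v=[Qu]+\tau B\bar f$ and $i\partial_tQu=HQu+Qf$, so \eqref{eq:sample}
gives, with all norms taken in $L^2_{T_*}Y$,
\[
  \|v-u\|\le\|Qu-u\|+\|\tau HQu\|+\|\tau Qf\|+\|\tau B\bar f\| .
\]
The first two terms are $O(\tau^{\beta/2})$ by Lemma~\ref{lem:cutoff},
with $m(s)=\chi(2s)$ and $m(s)=s\chi(2s)$. By $\cH^1\hookrightarrow Y$
and \eqref{eq:bern}, the last two are
$\lesssim\tau^{\beta/2}\|f\|_{L^2_T\cH^{\beta-1}}$, and
Lemma~\ref{lem:space} applies.
\end{proof}

\subsection{The error equation}

Set $e^n=u^n-v^n$, and note that $e^n=Pe^n$.

\begin{proposition}\label{prop:cv}
There are $C_*,\tau_1>0$ such that, if $\tau\le\tau_1$, $0\le n\le n_*$,
and
\begin{equation}\label{eq:stab}
  \|e^k\|_Y\le1\quad\text{for all }0\le k<n,
\end{equation}
then $\|e^n\|_{L^2}\le C_*\tau^{\beta/2}$.
\end{proposition}

\begin{proof}
Let $\rho_\theta^k=f(t_k+\theta\tau)-\bar f^k$. For $k<n_*$, the scheme
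on the one hand, and \eqref{eq:Qu}--\eqref{eq:B} on the other hand, give
\begin{align*}
  u^{k+1}&=Au^k-i\tau AF_\tau(u^k),\\
  v^{k+1}&=Av^k-i\tau A\bar f^k+\tau B\delta^k
  -i\tau\int_0^1M_\theta\rho^k_\theta\,d\theta .
\end{align*}
Subtracting and iterating, we find $e=z+D_Ag$, where
$g^k=-i(F_\tau(u^k)-F_\tau(v^k))$ and
\[
  z=(A^ke^0)_k-iD_A\big(F_\tau(v)-\bar f\big)-D_B\delta
  +i\int_0^1D_{M_\theta}\rho_\theta\,d\theta .
\]
The data of these four terms are $O(\tau^{\beta/2})$. For $e^0$ in
$L^2$, this follows from \eqref{eq:approx} and \eqref{eq:v1}. For
$\delta$ and $\rho_\theta$, it follows from \eqref{eq:fbar}, since
\[
  \int_0^1\|\rho_\theta\|^2_{L^2_{T_*}Y'}d\theta
  =\|f-\bar f\|^2_{L^2_{T_*}Y'} .
\]
Finally, in
\[
  F_\tau(v)-\bar f=\big(F_\tau(v)-F_\tau(u)\big)
  +\big(F_\tau(u)-F(u)\big)+(f-\bar f),
\]
each term is $O(\tau^{\beta/2})$ in $L^2_{T_*}Y'$: the first by
\eqref{eq:lip} and \eqref{eq:v2}, the second by \eqref{eq:taylor} and
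Lemma~\ref{lem:space}, the third by \eqref{eq:fbar}.
Proposition~\ref{prop:discrete} therefore yields
\[
  \max_{k\le n_*}\|z^k\|_{L^2}+\|z\|_{L^2_{T_*}Y}\lesssim\tau^{\beta/2}.
\]

We now use \eqref{eq:stab}. Together with $\|v^k\|_Y\lesssim1$ and
\eqref{eq:lip}, it gives $\|g^k\|_{Y'}\le L\|e^k\|_Y$ for $k<n$, with
$L$ independent of $n$ and $\tau$. For $\tau\le\tau_1:=\eta_L$,
Lemma~\ref{lem:absorb} shows that
$\|e\|_{L^2_{t_n}Y}\lesssim\tau^{\beta/2}$. Then, by \eqref{eq:d2},
\[
  \|e^n\|_{L^2}\lesssim\|z^n\|_{L^2}+L\|e\|_{L^2_{t_n}Y}
  \lesssim\tau^{\beta/2}.\qedhere
\]
\end{proof}

\section{Stability}\label{sec:stab}

It remains to verify \eqref{eq:stab}. The case $n=1$ of \eqref{eq:d1} is
the inverse inequality
\[
  \|P\phi\|_Y\le C_0\tau^{\gamma-1/2}\|\phi\|_{L^2}.
\]
Since $\gamma>0$, we may choose $0<\tau_0\le\min(1,T,\tau_1)$ such that
$C_0C_*\tau_0^\gamma\le1$. Let $\tau\le\tau_0$. Condition
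\eqref{eq:stab} is empty for $n=0$. If it holds for some $n\le n_*$,
then Proposition~\ref{prop:cv} gives
\[
  \|e^n\|_Y\le C_0C_*\tau^{\gamma+(\beta-1)/2}\le1,
\]
so it holds for $n+1$. By induction,
$\|e^n\|_{L^2}\le C_*\tau^{\beta/2}$ for all $n\le n_*$. From
\eqref{eq:bern} with $M=P$, and \eqref{eq:v1}, we conclude that for
$a\in\{0,1\}$ and $0\le n\tau\le T$,
\[
  \|u^n-u(n\tau)\|_{\cH^a}\lesssim\tau^{-a/2}\|e^n\|_{L^2}
  +\|v^n-u(t_n)\|_{\cH^a}\lesssim\tau^{(\beta-a)/2}.
\]
This proves Theorem~\ref{theo:1} ($\beta=1$, $a=0$) and
Theorem~\ref{theo:2} ($\beta=2$, $a=0,1$).\qed

\end{document}
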